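\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[tmargin=1.25in,bmargin=1.25in,lmargin=1.1in,rmargin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}

\title{A short proof of the central limit theorem for random walk on Galton-Watson trees with random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
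\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Glatzel and Nagel for the distance of a random walk on a Galton-Watson tree with i.i.d.\ uniformly elliptic conductances. The proof needs no atom in the conductance law and only the first moment of the offspring law. We also recover their result that the variance stays away from zero when a fraction of the conductances equals $\varepsilon\to0$ and the remaining edges percolate. In fact, we show that the variance then grows at least like $1/\varepsilon$.
\end{abstract}

{\bf Keywords:} Functional central limit theorem, random conductances, Galton-Watson trees, regeneration times

\smallskip

{\bf MSC 2020:} 60K37, 60F17, 60J80

\section{Introduction}

Simple random walk on a supercritical Galton-Watson tree escapes from the root at a positive speed \cite{LPP95}, and its distance has Gaussian fluctuations \cite{Pia98}. Analogous results for the biased walk are proven in \cite{LPP96,PZ08}. If the edges carry i.i.d.\ random conductances, the speed was identified in \cite{GMPV12}. Its behavior when some conductances tend to zero was determined in \cite{GN21}; see also the thesis \cite{Gla25}.

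Glatzel and Nagel \cite{GN24} proved a functional central limit theorem for this model, assuming that the conductance law is uniformly elliptic with an atom and that the offspring law has all moments. They also showed that the variance $\sigma^2(\varepsilon)$ does not vanish when a fixed fraction of the edges has conductance $\varepsilon\to0$, as long as the other edges form a supercritical tree. Most of their paper is devoted to moments of regeneration times and distances. It uses escape estimates uniform in $\varepsilon$, obtained by a case analysis of the backbone of large conductances, and bounds on local times which rest on \cite{Pia98}. The result on the variance relies in addition on \cite{GN21}.

The purpose of this paper is to prove both theorems without any of these ingredients. We also use regeneration times, but control them by three short observations.
\begin{enumerate}
\item On a tree without leaves, the resistance between the walker and the parent of the root is a submartingale. This bounds the time needed to reach a given generation, in every environment, so that local times are not needed.
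\item The probability to backtrack from generation $n$ is bounded by a product of $n$ factors. A high power of this product, summed over the generation, has an expectation which factorizes and decays exponentially.
\item The mean time between regenerations is at most $\beta^{-2}$, where $\beta$ is an averaged escape probability. Hence a lower bound on $\beta$ is the only escape estimate that has to be uniform in $\varepsilon$, and it follows from Rayleigh's principle.
\end{enumerate}
A coin toss at each step allows the walk to regenerate at any newly visited vertex. This shortens the construction and removes the need for an atom.

Several of the tools are borrowed. Regeneration at newly visited vertices comes from \cite{LPP96,Pia98}, and the search for a regeneration by successive attempts from \cite{Kes77,SZ99}. Auxiliary coins were used for decoupling in \cite{CZ04,Guo16}, and \cite[Remark 2.4]{GN24} names them as a possible way around the atom. The first observation extends the usual comparison of the distance with a simple random walk on $\mathbb Z$. The second is a streamlined form of the first moment argument of \cite{GK84,DGPZ02}, which also underlies \cite{GN24}. The third combines the invariant measure of \cite{LPP95,GMPV12} with the classical count of the range by last visits \cite[Section 4]{Spi76}.

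Section \ref{sec:model} contains the model, the results and the classical facts we quote. The regeneration structure is set up in Section \ref{sec:reg} and its properties are verified in Section \ref{sec:aux}. Section \ref{sec:clt} proves the central limit theorem and Section \ref{sec:vol} the bound on the variance.

\section{Model and Results}\label{sec:model}

Let $T$ be a Galton-Watson tree with root $\rho$, whose offspring law $\nu$ satisfies $\nu(\{0\})=0$ and has mean $m\in(1,\infty)$. Vertices carry their Ulam-Harris labels, so that $1,2,\dots$ are the children of $\rho$ and $11$ is the first child of $1$. We attach a parent $\rho^*$ to the root. For a vertex $x\ne\rho^*$, let $x^*$ be its parent, $N(x)$ its number of children and $|x|$ its generation, and put $|\rho^*|=-1$. The edge $(x^*,x)$ has conductance $\xi(x)$. Given $T$, the conductances are i.i.d.\ with a law $\mu$ such that
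\[
\mu([\varepsilon,\kappa])=1\qquad\text{for some } 0<\varepsilon\le\kappa<\infty .
\]
The weighted tree is denoted by $\omega$ and its law by $\p$. We write $T(x)$ for the subtree consisting of $x$ and its descendants, and $\omega(x)$ for this subtree with its conductances. Note that $\xi(x)$ is not part of $\omega(x)$.

Under the quenched law $P^x_\omega$, the walk $(X_n)_{n\ge0}$ starts at $x$ and chooses at each step an incident edge with probability proportional to its conductance. We set $P_\omega=P_\omega^\rho$, and the annealed law $\bbP$ is obtained by averaging $P_\omega$ over $\p$. The first result contains \cite[Theorem 2.1]{GN24}.

\begin{thm}\label{thm:CLT}
There are constants $v>0$ and $\sigma^2\in(0,\infty)$ such that $|X_n|/n\to v$ almost surely and, under $\bbP$,
\[
\Big(\frac{|X_{\lfloor nt\rfloor}|-\lfloor nt\rfloor v}{\sqrt n}\Big)_{t\in[0,1]}\xrightarrow[n\to\infty]{d}(\sigma B_t)_{t\in[0,1]}
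\]
in the Skorokhod space $\mathbb D[0,1]$, where $B$ is a standard Brownian motion.
\end{thm}

For the second result, fix $\alpha\in[0,1)$, $\kappa\ge1$ and a law $\mu_1$ on $[\kappa^{-1},\kappa]$. For $0<\varepsilon<\kappa^{-1}$, let $\sigma^2(\varepsilon)$ be the variance belonging to
\begin{equation}\label{eq:mu}
\mu=\alpha\delta_\varepsilon+(1-\alpha)\mu_1 .
\end{equation}
Let $T_1$ be the component of $\rho$ in $T(\rho)$ after the edges of conductance $\varepsilon$ have been deleted. It is infinite with positive probability exactly when $(1-\alpha)m>1$.

\begin{thm}\label{thm:vol}
If $(1-\alpha)m>1$, then $\liminf_{\varepsilon\to0}\sigma^2(\varepsilon)>0$. If in addition $\alpha>0$, then
\[
\liminf_{\varepsilon\to0}\ \varepsilon\,\sigma^2(\varepsilon)>0 .
\]
\end{thm}

\begin{remark}
The first statement contains \cite[Theorem 2.2]{GN24}. In \cite[Remark 2.3]{GN24} it is suggested that, because of trapping, $\liminf_{\varepsilon\to0}\sigma^2(\varepsilon)$ is smaller than the variance of the walk on $T_1$ conditioned to be infinite. The second statement shows that traps have the opposite effect. A trap is entered with probability of order $\varepsilon$ and holds the walk for a time of order $1/\varepsilon$. Its contribution is therefore of order one to the mean regeneration time, but of order $1/\varepsilon$ to the second moment.
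\end{remark}

Besides Donsker's theorem and the elementary renewal theorem, we quote only the following facts. Let $S(x)$ be the sum of $\xi(y)$ over the children $y$ of $x$. Let $\calC(x)$ be the effective conductance from $x$ to infinity in $\omega(x)$, and let $\eta_x$ be the hitting time of $x$. By the basic rules for electrical networks \cite[Chapter 2]{LP16},
\begin{equation}\label{eq:network}
\calC(x)=\sum_{y:\,y^*=x}\calC^*(y),\quad
\calC^*(y):=\frac{\xi(y)\calC(y)}{\xi(y)+\calC(y)},\quad
P^x_\omega(\eta_{x^*}<\infty)=\frac{\xi(x)}{\xi(x)+\calC(x)} .
\end{equation}
In any network, the probability never to return to the starting point is its effective conductance to infinity divided by the total conductance of its incident edges. By Rayleigh's principle, effective conductances are monotone in the edge conductances. Finally, simple random walk on a supercritical Galton-Watson tree is transient almost surely on survival \cite{Lyo90}. In particular, $\calC(x)>0$ for all $x$ almost surely, and
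\begin{equation}\label{eq:beta}
\beta:=\E\Big[\frac{\calC(\rho)}{\kappa+\calC(\rho)}\Big]>0 .
\end{equation}

\section{Regeneration structure}\label{sec:reg}

When the walk enters $T(x)$ for the first time, its past and its future both depend on $\xi(x)$. We remove this dependence with coins. Whenever $X_n=x\neq\rho^*$, we \emph{mark} the time $n$ with probability
\[
\frac{\kappa-\xi(x)}{\kappa+S(x)} ,
\]
independently for different times, given the environment and the path. The marks do not influence the walk, and we include them in $P_\omega$ and $\bbP$. From $x$, the probability that there is no mark and that the walk moves to a given child $y$ equals
\begin{equation}\label{eq:coin}
\frac{\xi(x)+S(x)}{\kappa+S(x)}\cdot\frac{\xi(y)}{\xi(x)+S(x)}=\frac{\xi(y)}{\kappa+S(x)},
\end{equation}
which does not involve $\xi(x)$.

\begin{definition}
For a vertex $x\neq\rho^*$ visited by the walk, let
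\[
D_x=\inf\{n\ge\eta_x:\ X_n=x,\text{ and $n$ is marked or } X_{n+1}=x^*\}.
\]
The \emph{attempt at $x$} consists of the path from time $\eta_x$ to time $D_x$ and the marks at the times in $[\eta_x,D_x)$. It is shifted so that it starts at time $0$ and $x$ has the label $\rho$. The attempt \emph{succeeds} if $D_x=\infty$, and then $\eta_x$ is called a \emph{regeneration time}. The positive regeneration times are denoted by $\tau_1<\tau_2<\dots$, with $\tau_k=\infty$ if there are fewer than $k$ of them.
\end{definition}

Let $\calF_n$ be generated by $X_0,\dots,X_n$ and the marks before time $n$, and let $\hP=\bbP(\,\cdot\mid D_\rho=\infty)$. The first two statements provide the independence.

\begin{lem}[Law of an attempt]\label{lem:attempt}
On $\{\eta_x=n\}$, the conditional law under $\bbP$ of the attempt at $x$, given $\calF_n$, is the law of the attempt at $\rho$. Its probability of success is $\beta$.
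\end{lem}

\begin{proposition}[Renewal property]\label{prop:renewal}
On $\{\tau_k<\infty\}$, given $\tau_1,\dots,\tau_k$ and the path up to time $\tau_k$, the shifted path and marks from time $\tau_k$ on have the same law as the path and marks under $\hP$.
\end{proposition}

The next two lemmas are the estimates on which the central limit theorem rests. Let $\zeta_n$ be the hitting time of generation $n$, and let $H=\sup\{|X_j|:j\le D_\rho\}$ be the height of the attempt at $\rho$.

\begin{lem}[Time to reach a generation]\label{lem:time}
Let $M=\lceil8\kappa^2/\varepsilon^2\rceil$. For almost every $\omega$ and all $n\ge1$, we have $P_\omega(\zeta_n>Mn^3)\le2^{-n}$.
\end{lem}

\begin{lem}[Height of a failed attempt]\label{lem:height}
There is $\theta<1$ such that $\bbP(H\ge n,\,D_\rho<\infty)\le\theta^n$ for all $n\ge1$.
\end{lem}

Together they yield the integrability of the regeneration times.

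\begin{lem}[Tail of the first regeneration time]\label{lem:tail}
There are $c,C>0$, depending on $\nu,\mu,\varepsilon$ and $\kappa$, such that $\bbP(\tau_1>t)\le C\exp(-ct^{1/3})$ for all $t\ge0$.
\end{lem}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:attempt}}

At $x$, the attempt continues to a child with the probabilities \eqref{eq:coin} and ends otherwise. At all other vertices of $T(x)$, the probabilities of steps and marks are determined by $\omega(x)$. Hence the quenched law of the attempt is a function of $\omega(x)$ alone. Its path is that of the walk with $\xi(x)$ replaced by $\kappa$, stopped just before it hits $x^*$. By \eqref{eq:network}, it succeeds with probability $\calC(x)/(\kappa+\calC(x))$.

Now let $F\subset\{\eta_x=n\}$ be an atom of $\calF_n$. Since $T(x)$ is not visited before time $n$, the probability $P_\omega(F)$ depends only on the environment outside $\omega(x)$. Given $x\in T$, this part of the environment is independent of $\omega(x)$, and $\omega(x)$ is distributed as $\omega(\rho)$. The claim follows from the Markov property at time $n$ by averaging over $\omega$. \hfill$\Box$

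\subsection{Proof of Proposition \ref{prop:renewal}}

Suppose that $\eta_x=n\ge1$ and $D_x=\infty$. Then the walk is outside $T(x)$ before time $n$ and inside $T(x)$ from time $n$ on. So an attempt which started before time $n$ succeeds if and only if it has not ended before time $n$. Consequently
\[
\{\tau_k=n,\ X_n=x\}=F\cap\{D_x=\infty\},
\]
where $F\in\calF_n$ is the event that $\eta_x=n$ and that exactly $k-1$ attempts started during $(0,n)$ have not ended before time $n$. The starting times of these attempts are $\tau_1,\dots,\tau_{k-1}$, and they are determined by $\calF_n$. The process from time $n$ on is the attempt at $x$. By Lemma \ref{lem:attempt}, given $\calF_n$ and $D_x=\infty$, it is distributed as the attempt at $\rho$ conditioned to succeed. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:time}}

Define $r(\rho^*)=0$ and $r(x)=r(x^*)+1/\xi(x)$. Because $T$ has no leaves,
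\[
E^x_\omega[r(X_1)]-r(x)=\frac{N(x)-1}{\xi(x)+S(x)}\ge0\qquad\text{for }x\ne\rho^*,
\]
and from $\rho^*$ the function $r$ can only increase. Moreover, $r\ge0$ and each step changes $r$ by at least $1/\kappa$ in absolute value. Therefore $r(X_j)^2-j/\kappa^2$ is a submartingale.

Start the walk at any $x$ with $|x|<n$. Up to time $\zeta_n$ we have $r(X_j)\le(n+1)/\varepsilon\le2n/\varepsilon$, so optional stopping gives $E^x_\omega[\zeta_n]\le4\kappa^2n^2/\varepsilon^2$. Thus $P^x_\omega(\zeta_n>Mn^2)\le1/2$. It remains to apply this bound to $n$ consecutive time intervals of length $Mn^2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:height}}

By the proof of Lemma \ref{lem:attempt}, we may replace $\xi(\rho)$ by $\kappa$. It then suffices to bound the probability that the walk hits $\rho^*$ after time $\zeta_n$. For $|y|\ge1$, put
\[
a(y)=\frac{\kappa}{\kappa+\sum_{z}\calC^*(z)},
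\]
where the sum runs over the siblings $z\ne y$ of $y$. By \eqref{eq:network}, the walk started at $y^*$ hits the parent of $y^*$ with probability at most $a(y)$. So if $\rho=x_0,x_1,\dots,x_n=x$ is the ancestral line of $x$, then $P_\omega^x(\eta_{\rho^*}<\infty)\le\prod_{k=1}^na(x_k)$. For any $q\ge1$, the strong Markov property and Jensen's inequality give
\[
\bbP(H\ge n,\,D_\rho<\infty)\le\E\Big[\max_{|x|=n}\prod_{k=1}^na(x_k)\Big]\le\Phi_n^{1/q},
\qquad\Phi_n:=\E\Big[\sum_{|x|=n}\prod_{k=1}^na(x_k)^q\Big].
\]
Given $N(\rho)$, the factor $a(x_1)$ is independent of $\omega(x_1)$, while the other factors are determined by $\omega(x_1)$. Hence $\Phi_n=\Phi_1\Phi_{n-1}=\Phi_1^n$.

Almost surely $a(y)<1$ whenever $y$ has a sibling. Since $\sum_{|y|=1}a(y)^q\le N(\rho)$, dominated convergence shows that $\Phi_1\to\nu(\{1\})<1$ as $q\to\infty$. Choose $q$ with $\Phi_1<1$ and set $\theta=\Phi_1^{1/q}$. \hfill$\Box$

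\subsection{Proof of Lemma \ref{lem:tail}}

By Lemma \ref{lem:time}, the walk reaches every generation. Set $\ell_1=1$ and consider the attempt at the first vertex visited in generation $\ell_j$. If it fails and has height $H_j$, set $\ell_{j+1}=\ell_j+H_j+1$. This generation has not yet been visited when the attempt ends, so Lemma \ref{lem:attempt} applies to each of these attempts given the previous ones. In particular, one of them succeeds almost surely. If $L$ is the generation in which it starts, then $\tau_1\le\zeta_L$ and
\[
\bbE\big[\e^{\lambda L}\big]=\e^\lambda\beta\sum_{j\ge0}\psi(\lambda)^j,\qquad
\psi(\lambda):=\bbE\big[\e^{\lambda(H+1)}\mathbf 1_{\{D_\rho<\infty\}}\big].
\]
By Lemma \ref{lem:height} and dominated convergence, $\psi(\lambda)\to1-\beta$ as $\lambda\downarrow0$. So the series converges for some $\lambda>0$, and
\[
\bbP(\tau_1>Mn^3)\le\bbP(L>n)+\bbP(\zeta_n>Mn^3)\le\bbE\big[\e^{\lambda L}\big]\e^{-\lambda n}+2^{-n}
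\]
for all $n\ge1$, which proves the claim. \hfill$\Box$

\section{Proof of Theorem \ref{thm:CLT}}\label{sec:clt}

Since $\hP\le\beta^{-1}\bbP$, Lemma \ref{lem:tail} gives $\hE[\tau_1^2]<\infty$. By Proposition \ref{prop:renewal} and induction, all $\tau_k$ are finite almost surely, and the pairs
\[
\big(\tau_{k+1}-\tau_k,\ |X_{\tau_{k+1}}|-|X_{\tau_k}|\big),\qquad k\ge1,
\]
are i.i.d.\ with the law of $(\tau_1,|X_{\tau_1}|)$ under $\hP$. Define
\begin{equation}\label{eq:constants}
v=\frac{\hE[|X_{\tau_1}|]}{\hE[\tau_1]},\qquad
\sigma^2=\frac{\hE\big[(|X_{\tau_1}|-v\tau_1)^2\big]}{\hE[\tau_1]} .
\end{equation}
Under $\hP$ we have $1\le|X_{\tau_1}|\le\tau_1$, so that $1/\hE[\tau_1]\le v\le1$ and $\sigma^2<\infty$.

The convergence now follows in the usual way, as in \cite{Szn00}. Put $Y_j=|X_j|-vj$. The variables $Z_k=Y_{\tau_{k+1}}-Y_{\tau_k}$ are i.i.d.\ and centered, with variance $\sigma^2\hE[\tau_1]$. Let $K_j=\#\{k:\tau_k\le j\}$. By the law of large numbers and monotonicity, $K_{\lfloor nt\rfloor}/n\to t/\hE[\tau_1]$ uniformly in $t\in[0,1]$, almost surely. Donsker's theorem and this random time change \cite[Section 14]{Bil99} give
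\[
\Big(\frac1{\sqrt n}\sum_{k=1}^{K_{\lfloor nt\rfloor}}Z_k\Big)_{t\in[0,1]}\xrightarrow[n\to\infty]{d}(\sigma B_t)_{t\in[0,1]} .
\]
We have $\sum_{k\le K_j}Z_k=Y_{\tau_{K_j+1}}-Y_{\tau_1}$, and the steps of $Y$ are bounded by $2$. Hence
\[
\max_{j\le n}\Big|Y_j-\sum_{k=1}^{K_j}Z_k\Big|\le4\tau_1+2\max_{1\le k\le n}(\tau_{k+1}-\tau_k).
\]
The right-hand side is $o(\sqrt n)$ almost surely, because the increments are i.i.d.\ and square integrable. This proves the functional limit theorem, and also $Y_n/n\to0$ almost surely.

It remains to show that $\sigma^2>0$. For $k\ge0$, consider the path
\[
\rho,\ 1,\ \underbrace{11,\ 1,\ \dots,\ 11,\ 1}_{k\text{ round trips}},\ \rho,\ 2
\]
of length $2k+3$. Let $p_k$ be the $\bbP$-probability that the walk begins with this path and that neither visit to $\rho$ is marked. Then $p_k>0$, since the root has two or more children with positive probability. If moreover the attempt at the vertex $2$ succeeds, then $D_\rho=\infty$, $\tau_1=2k+3$ and $|X_{\tau_1}|=1$. By Lemma \ref{lem:attempt}, this whole event has $\hP$-probability $p_k\beta/\beta=p_k$. Therefore
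\begin{equation}\label{eq:lower}
\sigma^2\ge\frac1{\hE[\tau_1]}\sum_{k\ge0}p_k\big((2k+3)v-1\big)^2 .
\end{equation}
At most one term of the sum vanishes, so $\sigma^2>0$. \hfill$\Box$

\section{The volatility for small $\varepsilon$}\label{sec:vol}

Theorem \ref{thm:vol} follows from \eqref{eq:lower} and the next lemma, which holds for every $\mu$ as in Theorem \ref{thm:CLT}.

\begin{lem}\label{lem:mean}
We have $\hE[\tau_1]\le\beta^{-2}$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:mean}}

We count regenerations under the invariant measure of \cite[Section 3]{GMPV12}, whose invariance we verify for completeness. Let $\gamma$ be the mean of $\mu$. Let $\p'$ be the law of the environment in which $\rho^*$ is removed and the root has one additional child, with an independent conductance and an independent weighted subtree. Let $\bbQ$ be the annealed law of the walk started at $\rho$, when the environment has density $S(\rho)/(\gamma N(\rho))$ with respect to $\p'$. No coins are tossed and no attempt is made at the root.

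Let $f\ge0$ be an isomorphism invariant function of a weighted tree with two distinguished vertices. Since the branches at the root are exchangeable,
\[
\bbE_\bbQ[f(\omega,X_0,X_1)]=\frac1\gamma\,\E'\Big[\frac1{N(\rho)}\sum_{|y|=1}\xi(y)f(\omega,\rho,y)\Big]=\frac1\gamma\,\E'[\xi(1)f(\omega,\rho,1)].
\]
Under $\p'$, the edge $(\rho,1)$ joins two i.i.d.\ weighted Galton-Watson trees which are independent of $\xi(1)$. So the last expression is unchanged when $\rho$ and $1$ are swapped. Thus $(\omega,X_1)$ has the same law as $(\omega,X_0)$ up to isomorphism, and by the Markov property so does every $(\omega,X_j)$. It follows that, for all $j\ge0$,
\[
\bbQ(X_i\ne X_j\text{ for all }i>j)=\bbE_\bbQ\Big[\frac{\calC(\rho)}{S(\rho)}\Big]=\frac1\gamma\,\E'[\calC^*(1)]\ge\frac1\gamma\,\E'\Big[\frac{\xi(1)\calC(1)}{\kappa+\calC(1)}\Big]=\beta .
\]
Last visits at different times are visits to different vertices. Hence the expected number of vertices $x\neq\rho$ with $\eta_x\le n$ is at least $(n+1)\beta-1$.

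Lemma \ref{lem:attempt} for $x\ne\rho$ and Proposition \ref{prop:renewal} remain valid under $\bbQ$, with the same limiting objects $\beta$ and $\hP$. Indeed, all their proofs need from the environment is that $\omega(x)$ is a weighted Galton-Watson tree independent of the rest. By the lemma, each newly visited vertex yields a regeneration with probability $\beta$. By the proposition, the regenerations after $\tau_1$ form the same renewal process as under $\hP$. With $K_n=\#\{k:\tau_k\le n\}$ as before, we obtain
\[
\beta\big((n+1)\beta-1\big)\le\bbE_\bbQ[K_n]\le1+\hE[K_n].
\]
Divide by $n$ and use that $\hE[K_n]/n\to1/\hE[\tau_1]$ by the elementary renewal theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:vol}}

If $\alpha=0$, the law \eqref{eq:mu} does not depend on $\varepsilon$, and the claim is part of Theorem \ref{thm:CLT}. So let $\alpha>0$. Let $\calC_1$ be the effective conductance from $\rho$ to infinity in $T_1$. Its law does not depend on $\varepsilon$, and it is positive with positive probability because $T_1$ is supercritical. By Rayleigh's principle,
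\[
\beta\ge\beta_1:=\E\Big[\frac{\calC_1}{\kappa+\calC_1}\Big]>0 .
\]
Lemma \ref{lem:mean} and \eqref{eq:constants} now give $v\ge1/\hE[\tau_1]\ge\beta_1^2$ for all $\varepsilon$.

To bound $p_k$, we turn the edge $(1,11)$ into a trap. Fix $d\ge2$ with $\nu(\{d\})>0$. Let $A$ be the event that $\rho$, $1$ and $11$ have $d$ children each, that $\xi(11),\xi(2)\ge\kappa^{-1}$, and that the other $2d$ edges incident to $1$ or $11$ have conductance $\varepsilon$. Its probability $\nu(\{d\})^3(1-\alpha)^2\alpha^{2d}$ is positive and does not depend on $\varepsilon$. On $A$, the steps of the path defining $p_k$ have the following probabilities, where we use \eqref{eq:coin} at the root.
\begin{itemize}
\item The unmarked step from $\rho$ to $1$ and the step from $1$ to $\rho$ each have probability at least $\varepsilon/(\kappa(d+1))$.
\item Each of the $2k$ steps across $(1,11)$ has probability at least $(1+d\kappa\varepsilon)^{-1}\ge\e^{-d\kappa\varepsilon}$.
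\item The unmarked step from $\rho$ to $2$ has probability at least $1/(\kappa^2(d+1))$.
\end{itemize}
Hence $p_k\ge c_1\varepsilon^2\e^{-2d\kappa\varepsilon k}$ with $c_1=\p(A)\kappa^{-4}(d+1)^{-3}$. For $k\ge\beta_1^{-2}$ we have $(2k+3)v-1\ge k\beta_1^2$, so \eqref{eq:lower} implies
\[
\varepsilon\,\sigma^2(\varepsilon)\ge c_1\beta_1^6\,\varepsilon\sum_{k\ge\beta_1^{-2}}(\varepsilon k)^2\e^{-2d\kappa\varepsilon k}
\ \xrightarrow[\varepsilon\to0]{}\ c_1\beta_1^6\int_0^\infty u^2\e^{-2d\kappa u}\,\mathrm du>0 .
\]
This proves both statements of the theorem. \hfill$\Box$

\end{document}
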